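\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\overline A}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\bf\Large Locating the source of diffusion-limited aggregation\\[3pt] in the plane and on general graphs}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\vspace*{.1in}
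\end{center}

\begin{abstract}
We study the problem of locating the first particle of a diffusion-limited aggregate from one snapshot of its $n$ occupied sites. On $\Z^2$, we prove that a single guess finds the source with probability bounded away from zero, although this is known to be impossible for the trace of a random walk. We also construct planar confidence sets of size $O(\log n)$ at every confidence level. On every transient vertex-transitive graph, and on every nonamenable graph of bounded degree, we show that $\exp(O(\sqrt{\log(1/\epsilon)}))$ guesses find the source with probability $1-\epsilon$, simultaneously for all $n$. This extends to graphs with cycles a bound that is optimal on regular trees. On $\Z^d$ with $d\ge4$, we show that the best possible confidence radius has order $\log(1/\epsilon)/\log\log(1/\epsilon)$. None of these results requires an assumption on the shape of the aggregate.
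\end{abstract}

\section{Introduction}

Many objects grow outward from a single point and are observed only after they have become large. Examples include mineral deposits, bacterial colonies, and the set of people who have heard a rumor. One would like to know whether the final state still reveals where the growth began. This is far from automatic: the first few steps account for a vanishing fraction of the object, and later randomness may erase their effect.

The question is well understood on trees. Shah and Zaman~\cite{SZ} proved that the source of a diffusion on a regular tree of degree at least three can be guessed with probability bounded away from zero. Bubeck, Devroye, and Lugosi~\cite{BDL} and Khim and Loh~\cite{KL} constructed confidence sets for the root of a growing tree whose size depends only on the error probability $\epsilon$. For regular trees, Addario-Berry et al.~\cite{AFKLT} showed that the optimal size is $\exp(\Theta(\sqrt{\log(1/\epsilon)}))$. These arguments use the fact that subtree sizes evolve as P\'olya urns, which is lost when the underlying graph has cycles.

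Goenka, Keevash, and Przyby\l owski~\cite{GKP} recently raised the source localization question for growth processes on general graphs, and studied it for the trace of a simple random walk. They call a process \emph{amnesiac} if the worst-case success probability of every estimator tends to zero. They prove that the walk is amnesiac on $\Z$ and $\Z^2$, and is not amnesiac on $\Z^d$ for $d\ge5$. The first example in their list of growth processes is diffusion-limited aggregation (DLA)~\cite{WS}, in which particles diffuse in from infinity and stick to the cluster. On a regular tree, DLA is exactly the diffusion of Shah and Zaman. We are not aware of a published localization result for DLA on a graph with cycles. One obstacle is that very little is known about the geometry of the aggregate. There are upper bounds on its radius~\cite{K87,K90,BY}, but on $\Z^d$ it is still open whether the radius grows faster than $n^{1/d}$; see Dembo and Junge~\cite{DJ}.

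Our first contribution is to prove that planar DLA is not amnesiac. We exhibit a $7\times7$ pattern that the aggregate can build only from the inside out. It forms around the source with positive probability and can never occur far from the source. To reach a prescribed confidence level, we rank vertices by the electrostatic potential of the aggregate. In the plane, this potential is perturbed by a random linear term, and searching over that term gives a confidence set of size $O(\log n)$. We obtain confidence sets of bounded size in the plane only under a sparsity hypothesis, which is expected to hold but is unproved.

Our second contribution extends the optimal bound for regular trees to every transient vertex-transitive graph, and to a class of graphs without symmetry that contains all nonamenable graphs of bounded degree. Our third determines the optimal confidence radius on $\Z^d$ for $d\ge4$, up to a constant factor. Both rates come from comparing a candidate vertex with an average over many early particles, whose potential is better concentrated than that of the source alone. The table lists the bounds for error probability $\epsilon$, with $\ell=\log(1/\epsilon)$:
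\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|c|}
\hline
\textbf{graph} & \textbf{quantity} & \textbf{necessary} & \textbf{sufficient}\\
\hline\hline
$\Z^2$ & size & --- & $C(\epsilon)\log n$\\
\hline
transient transitive, or nonamenable & size & $e^{c\sqrt\ell}$ on trees~\cite{AFKLT} & $e^{C\sqrt\ell}$\\
\hline
$\Z^3$ & radius & $c\,\ell/\log\ell$ & $C\ell$\\
\hline
$\Z^d$, $d\ge4$ & radius & $c\,\ell/\log\ell$ & $C\ell/\log\ell$\\
\hline
\end{tabular}
\end{center}

Several of our tools have precedents. Entov and Etingof~\cite{EE} showed that a contracting Hele-Shaw bubble vanishes at a global extremum of its gravitational potential, and our centrality measure is a discrete version of that potential. Jerison, Levine, and Sheffield~\cite{JLS} observed that the harmonic martingales of internal DLA remain martingales for external DLA, and that Kesten~\cite{K90} had used a related one. Dembo and Junge~\cite{DJ} use such martingales to bound the edge boundary of the aggregate. As we do, they control quadratic variation by noting that each site is added at most once. The scheme of discarding late competitors by a summable bound, and then comparing the remaining ones in pairs, is used for growing trees by Galashin~\cite{Gal} and by Jog and Loh~\cite{JL}.

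Section~\ref{SecPrelim} defines the model and the centrality measure and proves a deviation inequality. Section~\ref{SecPlane} treats the plane, and Section~\ref{SecFast} treats graphs on which the heat kernel decays quickly. Section~\ref{SecRadius} gives necessary and sufficient conditions on the confidence radius. Section~\ref{SecAll} combines these results to cover all transient transitive graphs, and shows that the most central vertices persist. Section~\ref{SecDisc} lists the questions that we leave open.

\section{Preliminaries}\label{SecPrelim}

Throughout, $\Gamma$ is an infinite connected graph with vertex set $V$ and maximum degree $\Delta<\infty$, which is either transient or equal to $\Z^2$. We write $B(x,r)$ for a closed ball in the graph distance and $p_n(x,y)$ for the transition probabilities of simple random walk. For $A\subset V$, let $\partial A$ be the set of vertices outside $A$ with a neighbor in $A$, and let $\bA=A\cup\partial A$. The norm $\|\cdot\|$ is that of $\ell^2(V)$. The positive constants $c$ and $C$ depend only on $\Gamma$ and may change from line to line.

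\subsection{Potential centrality}

Suppose first that $\Gamma$ is transient. Its symmetric Green function is $G(x,y)=\sum_{n\ge0}p_n(x,y)/\deg(y)$. Let $F$ be a finite nonempty set, and let $h_F(y)$ be the probability that the walk from $y$ visits $F$, time zero included. For $x\in F$, let $e_F(x)$ be $\deg(x)$ times the probability that the walk from $x$ never returns to $F$. The \emph{capacity} and \emph{harmonic measure} of $F$ are
\[
\capa(F)=\sum_{x\in F}e_F(x),\qquad H_F(x)=\frac{e_F(x)}{\capa(F)}.
\]
Decomposing the walk at its last visit to $F$ gives
\begin{equation}\label{EqLast}
\sum_{x\in F}e_F(x)G(x,y)=h_F(y).
\end{equation}

On $\Z^2$, let $H_F$ be the limit of the hitting distribution of $F$ as the starting point tends to infinity. We set $G(x,y)=-a(x-y)$, where $a\ge0$ is the potential kernel. It satisfies $a(0)=0$, is harmonic away from $0$, and has the expansion
\begin{equation}\label{EqKernel}
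a(x)=\tfrac2\pi\log|x|+\text{const}+O(|x|^{-2}).
\end{equation}
Moreover, $y\mapsto\sum_xH_F(x)G(x,y)$ is constant on $F$; see~\cite[Sections 4.4 and 6.6]{LL}. This function is harmonic off $F$ and tends to $-\infty$, so its value on $F$ is its maximum.

In both settings, we may therefore write
\begin{equation}\label{EqConst}
\sum_{x\in F}H_F(x)G(x,y)=\kappa_F-g_F(y),\qquad\text{where } g_F\ge0 \text{ on } V \text{ and } g_F=0\text{ on }F.
\end{equation}
In the transient case, $\kappa_F=1/\capa(F)$ and $g_F=(1-h_F)/\capa(F)$.

\begin{definition}
The \emph{potential} of a finite set $A$ is $U_A(y)=\sum_{x\in A}G(x,y)$. For $y,z\in A$, we call $y$ \emph{at least as central as} $z$ if $U_A(y)\ge U_A(z)$. A \emph{center} of $A$ is a maximizer of $U_A$ over $A$.
\end{definition}

In the transient case, summing equation~\eqref{EqLast} over $y\in A$ shows that
\begin{equation}\label{EqCap}
\capa(F)\ge\frac{|A|}{\sup_xU_A(x)}\qquad\text{whenever }\emptyset\ne A\subseteq F.
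\end{equation}

\subsection{Diffusion-limited aggregation}

\begin{definition}[DLA]
The sequence $\{A_n\}_{n\ge1}$, with $A_n=\{X_1,\dots,X_n\}$, is a \emph{diffusion-limited aggregate with source $o$} if
\begin{itemize}
\item[(a)] $X_1=o$, and
\item[(b)] given $\cF_n=\sigma(X_1,\dots,X_n)$, the vertex $X_{n+1}$ has law $H_{\bA_n}$.
\end{itemize}
\end{definition}

The measure $H_{\bA_n}$ is supported on $\partial A_n$, so the $X_k$ are distinct and each $A_n$ is connected. An estimator is given $\Gamma$ and the set $A_n$, and its guarantee must hold for every choice of $o$. We write $A_\infty=\bigcup_nA_n$ and $U_n=U_{A_n}$. For a finitely supported probability measure $\nu$, let $U_n(\nu)=\sum_z\nu(z)U_n(z)$ and $G\nu=\sum_z\nu(z)G(\cdot,z)$.

For a stopping time $m$ and an $\cF_m$-measurable function $f:V\to\mathbb R$, define the martingale
\[
M_{m,n}(f)=\sum_{k=m}^{n-1}\Big(f(X_{k+1})-\E[f(X_{k+1})\mid\cF_k]\Big),\qquad n\ge m,
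\]
and abbreviate $M_n=M_{1,n}$. Let $f_y=G(\cdot,y)-G(\cdot,o)$, and note that $f_y(o)\le0$. Equation~\eqref{EqConst} gives $\E[f_y(X_{k+1})\mid\cF_k]=-g_{\bA_k}(y)$. Hence
\begin{equation}\label{EqDiff}
U_n(y)-U_n(o)=f_y(o)+M_n(f_y)-w_n(y),\qquad\text{where } w_n(y)=\sum_{k=1}^{n-1}g_{\bA_k}(y).
\end{equation}
The term $w_n(y)$ is a handicap that $y$ accumulates while waiting for the aggregate to reach it. In the transient case, we also use the clock
\[
\tau_n=\sum_{k=1}^{n-1}\frac1{\capa(\bA_k)}.
\]
For $\cF_m$-measurable $\nu$ and $n\ge m$, equation~\eqref{EqConst} gives
\begin{equation}\label{EqClock}
U_n(\nu)-\tau_n\le U_m(\nu)-\tau_m+M_{m,n}(G\nu),
\end{equation}
with equality if $\nu$ is supported on $A_m$.

The following lemma controls these martingales without any information about the shape of the aggregate. The supermartingale is of a standard type; compare~\cite{FGL}.

\begin{lemma}\label{LemDev}
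Let $m$ and $f$ be as above, and let $\lambda>0$ satisfy $\lambda f\ge-1/2$ everywhere. Then
\[
Z_n=\exp\Big(\lambda M_{m,n}(f)-\lambda^2\sum_{k=m+1}^nf(X_k)^2\Big),\qquad n\ge m,
\]
is a supermartingale. Consequently, for $t>0$,
\[
\PP\Big(\sup_{n\ge m}M_{m,n}(f)\ge t\;\Big|\;\cF_m\Big)\le\exp\big(-\lambda t+\lambda^2\|f\|^2\big).
\]
Furthermore, $M_n(f)$ converges almost surely for every deterministic $f\in\ell^2(V)$.
\end{lemma}

\begin{proof}
For $u\ge-1/2$, we have $e^{u-u^2}\le1+u$. Taking $u=\lambda f(X_{k+1})$ gives
\[
\E\big[e^{u-u^2}\mid\cF_k\big]\le1+\E[u\mid\cF_k]\le e^{\E[u\mid\cF_k]},
\]
which is the supermartingale property. Since the $X_k$ are distinct, $\sum_kf(X_k)^2\le\|f\|^2$, and the tail bound follows from the maximal inequality. For the same reason, $\E[M_n(f)^2]\le\|f\|^2$ for deterministic $f$, which proves convergence.
\end{proof}

\section{The source of a planar aggregate}\label{SecPlane}

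In this section, $\Gamma=\Z^2$. We write $\Lambda_r=\{x:|x|_\infty\le r\}$ and $S_r=\{x:|x|_\infty=r\}$.

\subsection{A pattern that marks the source}

We use two elementary properties of harmonic measure, together with their translates.
\begin{itemize}
\item[(H1)] If $S_r\subseteq\bA$, then $H_{\bA}(\Lambda_{r-1})=0$. Indeed, a walk from far away visits $S_r$ before $\Lambda_{r-1}$.
\item[(H2)] If $x\in\partial A$ is the first vertex of a horizontal or vertical ray whose other vertices avoid $\bA$, then $H_{\bA}(x)>0$. Indeed, after reaching a fixed large square around $\bA$, the walk follows that square and then the ray with probability bounded away from zero.
\end{itemize}
Let $z_1,\dots,z_{49}$ be the successive vertices of the spiral made of nine straight segments with endpoints
\[
(0,0),\ (2,0),\ (2,2),\ (-2,2),\ (-2,-2),\ (4,-2),\ (4,4),\ (-4,4),\ (-4,-4),\ (4,-4).
\]
The spiral meets $\Lambda_3$ in the set $\Sigma=\{z_1,\dots,z_{18}\}$, shown below with a star at $z_1$:
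\[
\begin{array}{ccccccc}
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\bullet&\bullet&\bullet&\bullet&\bullet&\cdot\\
\cdot&\bullet&\cdot&\cdot&\cdot&\bullet&\cdot\\
\cdot&\bullet&\cdot&\star&\bullet&\bullet&\cdot\\
\cdot&\bullet&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
The subgraph induced by $\Sigma$ is a path. The vertices $z_3,\dots,z_{17}$ cover $S_2$ except for $(2,-1)$, and the vertices $z_{19},\dots,z_{49}$ cover $S_4$ except for $(4,-3)$.

\begin{definition}
A vertex $v$ is \emph{marked} in $A$ if $(A-v)\cap\Lambda_3=\Sigma$.
\end{definition}

A large aggregate has many opportunities to reproduce a local pattern. The next lemma shows that it cannot reproduce this one: growth arriving from outside would seal the spiral before reaching its interior.

\begin{lemma}\label{LemNoDecoy}
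With probability 1, for every $n$, every vertex $v$ marked in $A_n$ satisfies $|v-o|_\infty\le2$.
\end{lemma}

\begin{proof}
Translate so that $v=0$, and suppose that $o\notin\Lambda_2$. Then $z_2=(1,0)$ equals $X_{k+1}$ for some $1\le k<n$. Since $A_{k+1}$ is connected, it contains a self-avoiding path from $z_2$ to $o$. Stop this path at its first vertex outside $\Lambda_2$. The stopped path lies in $A_n\cap\Lambda_3=\Sigma$, so it must be $z_2,z_3,\dots,z_{18}$. Thus $z_3,\dots,z_{17}\in A_k$, which implies $S_2\subseteq\bA_k$. By (H1), the vertex $z_2\in\Lambda_1$ had probability zero of being added at that step.
\end{proof}

When the spiral is built in the other direction, there is no such obstruction.

\begin{lemma}\label{LemSpiral}
The event $E=\{X_k=o+z_k\text{ for }1\le k\le49\}$ has positive probability. On $E$, the source is almost surely marked in $A_n$ for all $n\ge49$.
\end{lemma}

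\begin{proof}
Take $o=0$. Suppose that $A_k=\{z_1,\dots,z_k\}$ with $k<49$, and let $u=z_{k+1}-z_k$. Consider the vertices $z_{k+1}+iu$ for $i\ge1$. An occupied vertex on the current segment of the spiral, or on the preceding segment, lies at least two units behind all of them in the direction $u$. An occupied vertex on any earlier segment lies at distance at least two from the line through the current segment. Hence these vertices avoid $\bA_k$, and $H_{\bA_k}(z_{k+1})>0$ by (H2). This proves that $\PP(E)>0$.

On $E$, we have $S_4\subseteq\bA_n$ for all $n\ge49$. By (H1), no later particle enters $\Lambda_3$, so $A_n\cap\Lambda_3=\Sigma$.
\end{proof}

Together, the two lemmas show that planar DLA is not amnesiac.

\begin{theorem}\label{ThmMark}
Consider the estimator that returns a marked vertex of $A_n$ if there is one, and abstains otherwise. There exists $p>0$ such that, for every $n\ge49$ and every source $o\in\Z^2$, it returns $o$ with probability at least $p$. With probability 1, it never returns a vertex outside $o+\Lambda_2$.
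\end{theorem}

\begin{proof}
Let $p=\PP(E)$, which does not depend on $o$. It remains to check that on $E$ the source is the only marked vertex. A marked vertex is occupied, has exactly one occupied neighbor, and lies in $o+\Lambda_2$ by Lemma~\ref{LemNoDecoy}. On $E$, the only such vertex is $o$.
\end{proof}

\begin{remark}
The constant $p$ is very small. On the other hand, the proof uses only which sites can be added. It therefore applies to any translation-invariant growth rule with the same support as $H_{\bA_n}$, such as the dielectric breakdown rule with probabilities proportional to $H_{\bA_n}(x)^\eta$, for $\eta>0$.
\end{remark}

\subsection{Confidence sets}

For success probabilities close to 1, we turn to the potential. In the analysis we take $o=0$. The functions $f_y$ are not square-summable in the plane, but the divergent part is linear in $y$. We isolate it in the random vector
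\[
\xi_n=\big(M_n(f_{u_1}),M_n(f_{u_2})\big),
\]
where $u_1,u_2$ are the standard basis vectors.

\begin{lemma}\label{LemTilt}
There exist a constant $c_0>0$ and an almost surely finite random variable $R$ such that, for all $n$ and all $y\in A_n$ with $|y|>R$,
\[
U_n(y)-U_n(0)\le\xi_n\cdot y-c_0|y|^{3/2}.
\]
\end{lemma}

\begin{proof}
We bound the last two terms of equation~\eqref{EqDiff}, starting with the handicap. Kesten~\cite{K87} proved that, almost surely, $\max_{x\in A_k}|x|\le Ck^{2/3}$ for all large $k$. Hence there is a constant $c>0$ such that, for all large $|y|$ and $m=\lfloor c|y|^{3/2}\rfloor$, every $x\in\bA_m$ satisfies $|x|\le|y|/4$. For these $x$, equation~\eqref{EqKernel} gives
\[
-f_y(x)=a(x-y)-a(x)\ge\tfrac2\pi\log3-o(1)\ge\tfrac12.
\]
Thus $g_{\bA_k}(y)\ge1/2$ for $k\le m$. If $y\in A_n$, then $n>m$, and so $w_n(y)\ge m/2$.

For the martingale, let $\varphi_y=f_y-y_1f_{u_1}-y_2f_{u_2}$, so that $M_n(f_y)=\xi_n\cdot y+M_n(\varphi_y)$. When $|x|\ge2|y|>0$, equation~\eqref{EqKernel} gives
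\[
f_y(x)=\frac2\pi\,\frac{x\cdot y}{|x|^2}+O\Big(\frac{|y|^2}{|x|^2}\Big),
\]
and hence $|\varphi_y(x)|\le C|y|^2/|x|^2$. The same expansion shows that
\begin{equation}\label{EqGrad}
|f_{u_i}(x)|\le\frac{C}{1+|x|}\qquad\text{for all }x.
\end{equation}
When $|x|<2|y|$, we have $|f_y(x)|\le C\log(2+|y|)$. Summing squares over the two regions yields
\[
\|\varphi_y\|\le b_y:=C|y|\log(2+|y|).
\]
In particular $|\varphi_y|\le b_y$, so Lemma~\ref{LemDev} applies with $\lambda=1/(2b_y)$ and gives
\[
\PP\Big(\sup_nM_n(\varphi_y)\ge|y|^{5/4}\Big)\le\exp\Big(\frac14-\frac{c|y|^{1/4}}{\log(2+|y|)}\Big).
\]
This is summable over $y$. By the Borel--Cantelli lemma, $\sup_nM_n(\varphi_y)<|y|^{5/4}$ for all but finitely many $y$. Substituting both bounds into equation~\eqref{EqDiff} completes the proof.
\end{proof}

The vector $\xi_n$ is not observed. However, it only needs to be known to within one unit, and there are few values to try.

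\begin{theorem}\label{ThmPlane}
The following statements hold for DLA on $\Z^2$.
\begin{itemize}
\item[(i)] For every $\epsilon>0$, there exists $C(\epsilon)$ such that, for every $n\ge2$, one can construct from $A_n$ a set of at most $C(\epsilon)\log n$ vertices that contains $o$ with probability at least $1-\epsilon$.
\item[(ii)] Almost surely on the event
\begin{equation}\label{EqSparse}
\sum_{x\in A_\infty}(1+|x-o|)^{-2}<\infty,
\end{equation}
only finitely many vertices are ever at least as central as $o$. If this event has probability 1, then for some $K(\epsilon)$, with probability at least $1-\epsilon$, the source is among the $K(\epsilon)$ most central vertices of $A_n$ for all $n$.
\end{itemize}
\end{theorem}

\begin{proof}
By inequality~\eqref{EqGrad}, and because the $X_k$ are distinct,
\[
\E|\xi_n|^2\le C\,\E\sum_{k=1}^n(1+|X_k|)^{-2}\le C\log n.
\]
We may therefore choose $L\ge c_0^{-2}$, depending only on $\epsilon$, such that the event $\{R\le L,\ |\xi_n|\le L\sqrt{\log n}\}$ has probability at least $1-\epsilon$. For each $\zeta\in\Z^2$ with $|\zeta|\le L\sqrt{\log n}+1$, let $y_\zeta$ maximize $U_n(y)-\zeta\cdot y$ over $y\in A_n$. This does not require knowledge of the source, since a change of origin only adds a constant to the objective. Output all vertices within Euclidean distance $L$ of some $y_\zeta$. There are at most $C(\epsilon)\log n$ of them.

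On the event above, one of these $\zeta$ satisfies $|\zeta-\xi_n|\le1$. If $|y_\zeta|>L$, then Lemma~\ref{LemTilt} would give
\[
0\le U_n(y_\zeta)-\zeta\cdot y_\zeta-U_n(0)\le|y_\zeta|-c_0|y_\zeta|^{3/2}<0.
\]
Hence $|y_\zeta|\le L$, which proves part (i).

For part (ii), apply Lemma~\ref{LemDev} to the four bounded functions $\pm f_{u_i}$, with $\lambda$ small. The corresponding nonnegative supermartingales $Z_n$ are almost surely bounded. On the event~\eqref{EqSparse}, the sums $\sum_kf_{u_i}(X_k)^2$ are finite, and therefore $\sup_n|\xi_n|<\infty$. By Lemma~\ref{LemTilt}, every vertex that is ever at least as central as the source lies within distance $\max(R,c_0^{-2}\sup_n|\xi_n|^2)$ of it.
\end{proof}

Condition~\eqref{EqSparse} holds whenever $|A_\infty\cap B(o,r)|=O(r^2/\log^2r)$. This is much weaker than the predicted fractal dimension of about $1.7$, but it has not been proved.

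\section{Confidence sets on graphs with fast decay}\label{SecFast}

We now leave the lattice. The graphs in this section need not have any symmetry.

\begin{definition}
The graph $\Gamma$ has \emph{fast decay} if there exists $\alpha>2$ such that $\sup_{x,y}p_n(x,y)\le Cn^{-\alpha}$ for all $n\ge1$.
\end{definition}

Every nonamenable graph of bounded degree has fast decay, since its heat kernel decays exponentially~\cite[Section 10]{Woess}. For graphs with fast decay, Lemma~\ref{LemGreenFast} in Appendix~\ref{App} gives
\begin{equation}\label{EqBeta}
\beta:=\sup_y\|G(\cdot,y)\|<\infty,\qquad G(x,y)\le C(1+\dist(x,y))^{-3/2}.
\end{equation}

We measure each vertex against the clock. For $j>0$, define the set of \emph{contenders}
\[
\cC(j)=\{y:\ y\in A_n\text{ and }U_n(y)\ge\tau_n-j\text{ for some }n\}.
\]
Our first lemma shows that there are few of them. We group vertices by the time at which their potential becomes appreciable, so that no estimate of volume growth is needed.

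\begin{lemma}\label{LemFew}
Suppose $\Gamma$ has fast decay. For all sufficiently large $j$, we have $\PP(|\cC(j)|>e^{Cj})\le e^{-cj^2}$.
\end{lemma}

\begin{proof}
Let $T_y=\inf\{n:U_n(y)\ge1/\Delta\}$. Since $G(y,y)\ge1/\Delta$, we have $T_y\le n$ whenever $y\in A_n$. Since $U_n$ increases with $n$ and $\|U_n\|\le\beta n$, we also have the deterministic bound
\begin{equation}\label{EqCount}
|\{y:T_y\le n\}|\le\Delta^2\beta^2n^2.
\end{equation}
Furthermore, $\capa(\bA_k)\le\Delta|\partial A_k|\le\Delta^2k$, and so $\tau_n\ge\Delta^{-2}\log n$.

On the event $\{T_y=m\}$, we have $U_m(y)\le1/\Delta+\beta\le2\beta$. By inequality~\eqref{EqClock}, the vertex $y$ can then belong to $\cC(j)$ only if
\[
\sup_{n\ge m}M_{m,n}(G(\cdot,y))\ge\Delta^{-2}\log m-j-2\beta.
\]
Let $N=\exp(2\Delta^2(j+2\beta))$. For $m>N$, the right-hand side is at least $t=(\log m)/(2\Delta^2)$. Because $G(\cdot,y)\ge0$, Lemma~\ref{LemDev} allows every $\lambda>0$. Taking $\lambda=t/(2\beta^2)$ gives
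\[
\PP(y\in\cC(j)\mid\cF_m)\le e^{-c\log^2m}\qquad\text{on }\{T_y=m\}.
\]
We sum over $y$ using inequality~\eqref{EqCount}, and then over $m$, to obtain
\[
\PP\big(T_y>N\text{ for some }y\in\cC(j)\big)\le\sum_{m>N}\Delta^2\beta^2m^2e^{-c\log^2m}\le e^{-c'j^2}
\]
for large $j$. Outside this event, $|\cC(j)|\le\Delta^2\beta^2N^2\le e^{Cj}$.
\end{proof}

We next need a contender near the source. For the source itself, Lemma~\ref{LemDev} bounds the probability of falling $j$ behind the clock only by $e^{-cj}$, because $\lambda$ must stay bounded. Averaging over an early cluster of capacity $j$ allows $\lambda$ to be of order $j$.

\begin{lemma}\label{LemEarly}
Suppose $\Gamma$ has fast decay. There exists $C_1\ge1$ such that the following holds for every $j\ge1$, with probability at least $1-e^{-j^2}$: for every $n$, some $z\in A_n\cap B(o,C_1j)$ satisfies $U_n(z)\ge\tau_n-C_1j$.
\end{lemma}

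\begin{proof}
Let $m$ be the first time that $\capa(A_m)\ge j$. By the Cauchy--Schwarz inequality, $U_k\le\beta\sqrt k$. Inequality~\eqref{EqCap} then shows that both $A_k$ and $\bA_k$ have capacity at least $\sqrt k/\beta$. Hence $m-1\le\beta^2j^2$, and
\[
\tau_m\le\sum_{k<m}\frac\beta{\sqrt k}\le2\beta^2j.
\]

We next bound the radius of $A_m$. If $A_k$ reaches distance $s$ from $o$, then it contains vertices $x_0,\dots,x_s$ with $\dist(o,x_i)=i$. For any $x$, we have $\dist(x,x_i)\ge|\dist(o,x)-i|$, so $\sum_iG(x,x_i)\le C$ by inequality~\eqref{EqBeta}. Inequality~\eqref{EqCap} gives $\capa(A_k)\ge(s+1)/C$. Applying this with $k=m-1$ (when $m>1$) shows that $A_m\subseteq B(o,Cj)$.

For $n<m$, we may take $z=o$, since $U_n(o)\ge0\ge\tau_n-2\beta^2j$. For $n\ge m$, let $\nu=H_{A_m}$. By equation~\eqref{EqLast} and convexity of the norm,
\[
0\le G\nu\le\frac1{\capa(A_m)}\le\frac1j,\qquad\|G\nu\|\le\beta.
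\]
Apply Lemma~\ref{LemDev} to $-G\nu$, with $\lambda=j/2$ and $t=(2+\beta^2/2)j$. With probability at least $1-e^{-j^2}$, we have $M_{m,n}(G\nu)\ge-t$ for all $n\ge m$. The equality case of~\eqref{EqClock} then gives $U_n(\nu)\ge\tau_n-2\beta^2j-t$. Some $z\in A_m$ has $U_n(z)\ge U_n(\nu)$, which proves the lemma.
\end{proof}

We can now construct the confidence set: take the most central vertices, together with their neighborhoods.

\begin{theorem}\label{ThmFast}
Suppose $\Gamma$ has fast decay, and let $0<\epsilon\le1/2$. There is a rule that selects at most $\exp(C\sqrt{\log(1/\epsilon)})$ vertices of $A_n$ such that, with probability at least $1-\epsilon$, the source is selected for every $n$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{LemEarly} at level $j$ and Lemma~\ref{LemFew} at level $C_1j$. If $j$ is a large enough constant multiple of $\sqrt{\log(1/\epsilon)}$, then with probability at least $1-\epsilon$, the conclusion of Lemma~\ref{LemEarly} holds and $|\cC(C_1j)|\le K:=\lfloor e^{CC_1j}\rfloor$.

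Take the $\min(K,n)$ most central vertices of $A_n$, and select all vertices of $A_n$ within distance $C_1j$ of them. This selects at most $K\Delta^{C_1j+1}=e^{O(j)}$ vertices. Fix $n$, and let $z$ be the vertex given by Lemma~\ref{LemEarly}. Every vertex at least as central as $z$ belongs to $\cC(C_1j)$. Hence $z$ is among the $K$ most central vertices, however ties are broken, and $o$ is selected.
\end{proof}

\begin{remark}\label{RemTree}
On a regular tree of degree at least three, every vertex of $\partial A_n$ has exactly one neighbor in $\bA_n$, so $H_{\bA_n}$ is uniform on $\partial A_n$. With uniform tie-breaking, our rule then depends only on the unlabeled tree $A_n$. By~\cite{AFKLT}, any such rule needs $\exp(c\sqrt{\log(1/\epsilon)})$ vertices for small $\epsilon$. Theorem~\ref{ThmFast} is therefore sharp in this setting, up to the constant $C$.
\end{remark}

\section{The optimal confidence radius}\label{SecRadius}

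The lattices $\Z^3$ and $\Z^4$ do not have fast decay, so they require another argument. We give one for all transient transitive graphs of polynomial growth, and it also determines how close to the source a single estimate can be. We use the following known facts about an infinite connected transitive graph of finite degree.
\begin{itemize}
\item[(T1)] Either $|B(o,r)|\asymp r^d$ for an integer $d\ge1$, called the \emph{growth degree}, or $\sup_{x,y}p_n(x,y)$ decays faster than every power of $n$.
\item[(T2)] If the growth degree is $d$, then $\sup_{x,y}p_n(x,y)\le Cn^{-d/2}$. The graph is transient if and only if $d\ge3$, and in that case $G(x,y)\asymp(1+\dist(x,y))^{2-d}$.
\end{itemize}
These follow from the structure theorem of Gromov and Trofimov~\cite{Tro} and standard heat kernel estimates; see~\cite[Sections 5 and 14]{Woess} and~\cite{HSC,Del}.

In this section, $\Gamma$ is transitive with growth degree $d\ge3$. By (T2), there exist $\delta\in(0,1/2)$ and $r_0$ with the following property. If $r=\dist(o,y)\ge r_0$ and $s=\lfloor\delta r\rfloor$, then
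\begin{equation}\label{EqHalf}
G(x,y)\le\tfrac12G(x,z)\qquad\text{for all }x,z\in B(o,s).
\end{equation}
Taking $z=o$ and using equation~\eqref{EqLast}, we deduce that
\begin{equation}\label{EqHit}
h_F(y)\le\tfrac12\qquad\text{for all nonempty }F\subseteq B(o,s).
\end{equation}

We start with the necessary condition, which applies to every estimator.

\begin{theorem}\label{ThmNec}
Let $\Gamma=\Z^d$ with $d\ge3$. For all integers $r\ge2$ and $n\ge2r+2$, and every possibly randomized estimator $\hat v$ based on $A_n$, there is a source $o$ for which
\[
\PP(\dist(\hat v,o)>r)\ge e^{-Cr\log r}.
\]
Thus, for small $\epsilon$, a confidence radius valid for all $n$ must be at least $c\log(1/\epsilon)/\log\log(1/\epsilon)$.
\end{theorem}

\begin{proof}
Let $u$ be the first basis vector, and let $I_k=\{0,u,\dots,(k-1)u\}$. We bound the probability that the walk from $ku$ never returns to $\overline I_k\subseteq B(0,k)$. It steps to $(k+1)u$ with probability $1/(2d)$. For a fixed integer $L$, its first coordinate then reaches $(L+1)k$ before $k$ with probability $1/(Lk)$. If $L$ is large, inequality~\eqref{EqHit} shows that it then avoids $\overline I_k$ forever with probability at least $1/2$. Since $\capa(\overline I_k)\le Ck$, we obtain $H_{\overline I_k}(ku)\ge c/k^2$.

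Hence, from the source $0$, the event $\{A_{2r+2}=I_{2r+2}\}$ has probability
\[
q\ge\prod_{k=1}^{2r+1}\frac c{k^2}\ge2e^{-Cr\log r}.
\]
By reflection, it has the same probability from the source $(2r+1)u$. Given this event, the Markov property shows that $\hat v$ has the same law for both sources. No vertex is within distance $r$ of both, so the two error probabilities sum to at least $q$.
\end{proof}

For the sufficient condition, we first show that the aggregate advances at bounded speed on the clock $\tau$. The proof is a version of Kesten's path-counting argument~\cite{K87,BY}. Let $\sigma_s$ be the first time that the aggregate contains a vertex at distance $s$ from $o$.

\begin{lemma}\label{LemSpeed}
For every integer $s\ge1$ and every $t>0$, we have $\PP(\tau_{\sigma_s}\le t)\le(e\Delta^2t/s)^s$.
\end{lemma}

\begin{proof}
Every particle other than the source has an older neighbor. Hence, by time $\sigma_s$, the vertices of some path $o=x_0,x_1,\dots,x_s$ have been added in this order. Fix one of the at most $\Delta^s$ possible paths. Let $J_n$ be the largest $i$ such that $x_0,\dots,x_i$ have been added in order by time $n$. At each step, $J_n$ increases by at most one, with conditional probability at most $\Delta/\capa(\bA_n)=\Delta(\tau_{n+1}-\tau_n)$. Thus $(1+\theta)^{J_n}e^{-\theta\Delta\tau_n}$ is a supermartingale started at 1, for every $\theta>0$. The maximal inequality gives
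\[
\PP(J_n=s\text{ and }\tau_n\le t\text{ for some }n)\le\theta^{-s}e^{\theta\Delta t}.
\]
Take $\theta=s/(\Delta t)$ and sum over the paths.
\end{proof}

A distant vertex therefore accumulates a large handicap. The next lemma bounds its chance of making up the difference.

\begin{lemma}\label{LemFar}
Let $r=\dist(o,y)$ be sufficiently large.
\begin{itemize}
\item[(i)] The probability that $y\in A_n$ and $U_n(y)\ge U_n(o)-cr$ for some $n$ is at most $e^{-cr}$.
\item[(ii)] If $d\ge4$, the probability that $y$ is a center of $A_n$ for some $n$ is at most $e^{-cr\log r}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s=\lfloor\delta r\rfloor$. For $k<\sigma_s$, we have $\bA_k\subseteq B(o,s)$, so inequality~\eqref{EqHit} gives
\begin{equation}\label{EqDrift}
g_{\bA_k}(y)\ge\tfrac12(\tau_{k+1}-\tau_k).
\end{equation}
Note also that $y\in A_n$ implies $n\ge\sigma_s>s$.

For part (i), let $t=s/(e^2\Delta^2)$. By Lemma~\ref{LemSpeed}, outside an event of probability at most $e^{-s}$, we have $w_n(y)\ge t/2$ whenever $y\in A_n$. We have $|f_y|\le G(o,o)$, and $\|f_y\|^2\le Cr$ by Lemma~\ref{LemGreenPoly} in Appendix~\ref{App}. Lemma~\ref{LemDev}, with a small constant $\lambda$, gives
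\[
\PP\Big(\sup_nM_n(f_y)\ge t/4\Big)\le\exp(-\lambda t/4+C\lambda^2r)\le e^{-cr}.
\]
Outside these two events, equation~\eqref{EqDiff} gives $U_n(y)<U_n(o)-t/4$ whenever $y\in A_n$.

For part (ii), we compare $y$ with the uniform measure $\nu$ on $A_s$. For any finite nonempty $A$, split the sum $U_A(x)$ at distance $\rho=|A|^{1/d}$ from $x$, and sum the inner part over dyadic annuli. By (T2),
\[
U_A(x)\le C\rho^2+C|A|\rho^{2-d}\le C|A|^{2/d}\le C\sqrt{|A|}.
\]
It follows that $G\nu\le C/\sqrt s$. By inequality~\eqref{EqCap}, it also follows that $\tau_s\le C\sqrt s$.

Let $f=G(\cdot,y)-G\nu$. By inequality~\eqref{EqHalf}, we have $f\le0$ on $A_s$. For $k\ge s$, equation~\eqref{EqConst} gives $\E[f(X_{k+1})\mid\cF_k]=-g_{\bA_k}(y)$. Together with inequality~\eqref{EqDrift}, this shows that whenever $y\in A_n$,
\[
U_n(y)-U_n(\nu)\le M_{s,n}(f)-\tfrac12(\tau_{\sigma_s}-\tau_s).
\]
If $y$ is a center of $A_n$, the left-hand side is nonnegative. For large $r$, this requires either $\tau_{\sigma_s}\le r^{3/4}$ or $\sup_nM_{s,n}(f)\ge r^{3/4}/4$.

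By Lemma~\ref{LemSpeed}, the first event has probability at most $(Cr^{-1/4})^s\le e^{-cr\log r}$. For the second, we have $f\ge-C/\sqrt r$, and $\|f\|^2\le C\log r$ by Lemma~\ref{LemGreenPoly} and convexity. We may thus apply Lemma~\ref{LemDev} with $\lambda=c\sqrt r$. It bounds the probability by $\exp(-cr^{5/4}+Cr\log r)$, which is smaller still for large $r$.
\end{proof}

Summing over $y$ gives the sufficient condition.

\begin{theorem}\label{ThmSuff}
Let $\Gamma$ be transitive with growth degree $d\ge3$, and let $\epsilon>0$ be sufficiently small. With probability at least $1-\epsilon$, every center of every $A_n$ lies within distance $r$ of the source, where
\begin{itemize}
\item[(i)] $r=C\log(1/\epsilon)$ if $d=3$, and
\item[(ii)] $r=C\log(1/\epsilon)/\log\log(1/\epsilon)$ if $d\ge4$.
\end{itemize}
\end{theorem}

\begin{proof}
There are at most $Ck^d$ vertices at distance $k$ from $o$. By Lemma~\ref{LemFar}, the probability that some center lies farther than $r$ from $o$ is at most $\sum_{k>r}Ck^de^{-ck}$ if $d=3$, and at most $\sum_{k>r}Ck^de^{-ck\log k}$ if $d\ge4$. For the stated values of $r$, these sums are at most $\epsilon$.
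\end{proof}

\begin{remark}
Theorems~\ref{ThmNec} and~\ref{ThmSuff} show that on $\Z^d$ with $d\ge4$, the center attains the smallest possible confidence radius, up to a constant factor. On $\Z^3$, the two bounds leave a gap of order $\log\log(1/\epsilon)$.
\end{remark}

\section{Transitive graphs and persistence}\label{SecAll}

The two preceding sections together cover every transient transitive graph.

\begin{theorem}\label{ThmAll}
Let $\Gamma$ be any transient vertex-transitive graph, and let $0<\epsilon\le1/2$. There is a rule that selects at most $\exp(C\sqrt{\log(1/\epsilon)})$ vertices of $A_n$ such that, with probability at least $1-\epsilon$, the source is selected for every $n$.
\end{theorem}

\begin{proof}
By (T1) and (T2), either $\Gamma$ has fast decay or its growth degree is 3 or 4. In the first case, apply Theorem~\ref{ThmFast}. In the second, select the vertices of $A_n$ within distance $C\log(1/\epsilon)$ of a center, and apply Theorem~\ref{ThmSuff}. The number selected is at most $C\log^4(1/\epsilon)$, which is within the stated bound.
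\end{proof}

\begin{remark}
Guessing uniformly from the set for $\epsilon=1/2$ succeeds with probability bounded away from zero. With Theorem~\ref{ThmMark}, this shows that DLA on $\Z^d$ is not amnesiac for any $d\ge2$. On $\Z$, where each end grows with probability $1/2$, it is amnesiac. Indeed, each interval then has probability $O(n^{-1/2})$ from each source, and averaging over sources in a long interval bounds the worst-case success probability by the same quantity.
\end{remark}

An observer who watches the aggregate grow might also want a confidence set that eventually stops changing. For $b>0$, let
\[
\cL_n(b)=\Big\{y\in A_n:U_n(y)\ge\max_{z\in A_n}U_n(z)-b\Big\}.
\]
Following the scheme of~\cite{Gal,JL}, we show that these sets persist.

\begin{theorem}\label{ThmPersist}
Suppose $\Gamma$ is transient and transitive, or has fast decay. Then $\PP(o\in\cL_n(b)\text{ for all }n)\to1$ as $b\to\infty$. For every $b$ outside a countable set, with probability 1, the set $\cL_n(b)$ is the same for all sufficiently large $n$.
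\end{theorem}

\begin{proof}
Let $\cD(b)$ be the set of vertices $y$ such that $y\in A_n$ and $U_n(y)\ge U_n(o)-b$ for some $n$. We claim that $\cD(b)$ is almost surely finite. For transitive graphs of polynomial growth, this follows from Lemma~\ref{LemFar}(i) and the Borel--Cantelli lemma. Under fast decay, the sets $\cC(j)$ increase with $j$, so Lemma~\ref{LemFew} shows that they are all almost surely finite. Also, $U_n(o)-\tau_n=G(o,o)+M_n(G(\cdot,o))$ converges by Lemma~\ref{LemDev}. Hence $\cD(b)\subseteq\cC(j)$ for some random $j$, which proves the claim.

For $y\in A_\infty$, the handicap $w_n(y)$ is eventually constant. Since $f_y\in\ell^2(V)$, equation~\eqref{EqDiff} and Lemma~\ref{LemDev} show that $U_n(y)-U_n(o)$ converges. All centers lie in the finite set $\cD(1)$, so the limit
\[
\phi(y)=\lim_{n\to\infty}\Big(\max_{z\in A_n}U_n(z)-U_n(y)\Big)
\]
exists and is finite for every $y\in A_\infty$. For $y=o$, the sequence is therefore bounded, which proves the first statement.

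Since $V$ is countable, there are only countably many $b$ such that $\PP(y\in A_\infty,\ \phi(y)=b)>0$ for some $y$. For every other $b$, the membership of each vertex in $\cL_n(b)$ is eventually constant. As $\cL_n(b)\subseteq\cD(b)$ for all $n$, the whole set is eventually constant.
\end{proof}

\section{Discussion}\label{SecDisc}

We have shown that a diffusion-limited aggregate retains the location of its source in the plane, on every transient transitive graph, and on every nonamenable graph of bounded degree. The size of our confidence sets is optimal on regular trees, and their radius is optimal on $\Z^d$ for $d\ge4$. The following questions are not settled by our results.
\begin{itemize}
\item[(i)] Do confidence sets of bounded size exist on $\Z^2$ at every confidence level? Theorem~\ref{ThmMark} gives a fixed positive success probability, while Theorem~\ref{ThmPlane} needs either $O(\log n)$ vertices or condition~\eqref{EqSparse}. Proving that condition would show that $A_\infty$ has density zero, so an argument that avoids it may be easier to find.
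\item[(ii)] What is the optimal confidence radius on $\Z^3$? The proof of Lemma~\ref{LemFar}(ii) fails there because $\|f_y\|^2$ grows linearly in $\dist(o,y)$.
\item[(iii)] What is the smallest size of a confidence set on $\Z^d$ for $d\ge3$? Theorem~\ref{ThmSuff} gives $O(\log^d(1/\epsilon))$. We expect the correct exponent to depend on the dimension of the aggregate.
\item[(iv)] Our confidence sets rely on equation~\eqref{EqConst}, which is special to harmonic measure. It would be interesting to prove Theorem~\ref{ThmAll} for the Eden model, which agrees with DLA on regular trees but not on general graphs.
\end{itemize}

\appendix

\section{Green function estimates}\label{App}

This appendix proves the two random walk estimates used above.

\begin{lemma}\label{LemGreenFast}
If $\Gamma$ has fast decay, then the bounds~\eqref{EqBeta} hold.
\end{lemma}

\begin{proof}
By symmetry of $G$ and the Markov property,
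\[
\|G(\cdot,y)\|^2\le\sum_xG(y,x)\deg(x)G(x,y)=\frac1{\deg(y)}\sum_{n\ge0}(n+1)p_n(y,y),
\]
which is bounded uniformly in $y$ because $\alpha>2$. Now let $r=\dist(x,y)\ge1$. The Carne--Varopoulos inequality~\cite{Carne} gives $p_n(x,y)\le2\sqrt\Delta\,e^{-r^2/(2n)}$. Using it for $n\le r^{3/2}$, and fast decay for larger $n$, we obtain
\[
G(x,y)\le Cr^{3/2}e^{-\sqrt r/2}+Cr^{-3(\alpha-1)/2}\le Cr^{-3/2}.
\]
For $r=0$, we use $G(y,y)\le\beta$.
\end{proof}

\begin{lemma}\label{LemGreenPoly}
Let $\Gamma$ be transitive with growth degree $d\ge3$, and let $r=\dist(y,z)\ge1$. Then
\[
\|G(\cdot,y)-G(\cdot,z)\|^2\le\begin{cases}Cr,&d=3,\\ C\log(1+r),&d\ge4.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $P$ be the transition operator of the walk, and let $Q=(I+P)/2$. The operator $Q$ is self-adjoint and positive semidefinite on $\ell^2(V)$, and $G=(2\Delta)^{-1}\sum_{n\ge0}Q^n$ entrywise. By transitivity, $q_n=Q^n(x,x)$ does not depend on $x$. Since $Q^n$ is a binomial mixture of powers of $P$, fact (T2) gives $q_n\le C(n+1)^{-d/2}$.

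Define $\rho_n(y,z)=\|Q^{n/2}(\mathbf 1_y-\mathbf 1_z)\|$. This satisfies the triangle inequality, and $\rho_n(y,z)^2=2(q_n-Q^n(y,z))\le2q_n$. Summing over the neighbors $x'$ of a vertex $x$, and using $P=2Q-I$, gives
\[
\sum_{x'\sim x}\rho_n(x,x')^2=2\Delta\big(q_n-(Q^nP)(x,x)\big)=4\Delta(q_n-q_{n+1}).
\]
The triangle inequality along a geodesic then yields $\rho_n(y,z)^2\le4\Delta r^2(q_n-q_{n+1})$.

We expand the squared norm of the partial sums of $\sum_nQ^n(\mathbf 1_y-\mathbf 1_z)$ and apply Fatou's lemma, obtaining
\begin{align*}
\|G(\cdot,y)-G(\cdot,z)\|^2&\le\sum_{n\ge0}(n+1)\rho_n(y,z)^2\\
&\le2\sum_{n<r^2}(n+1)q_n+4\Delta r^2\sum_{n\ge r^2}(n+1)(q_n-q_{n+1}).
\end{align*}
The first term is at most $Cr$ if $d=3$, and at most $C\log(1+r)$ if $d\ge4$. By summation by parts, the last sum equals $(r^2+1)q_{r^2}+\sum_{n>r^2}q_n\le Cr^{2-d}$. The second term is thus at most $Cr^{4-d}$, which proves the lemma.
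\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKLT} L.~Addario-Berry, C.~Fontaine, R.~Khanfir, L.-R.~Langevin, and S.~T\^etu. Optimal root recovery for uniform attachment trees and $d$-regular growing trees. arXiv:2411.18614, 2024.

\bibitem{BY} I.~Benjamini and A.~Yadin. Upper bounds on the growth rate of diffusion limited aggregation. arXiv:1705.06095, 2017.

\bibitem{BDL} S.~Bubeck, L.~Devroye, and G.~Lugosi. Finding Adam in random growing trees. \emph{Random Structures \& Algorithms}, 50:158--172, 2017.

\bibitem{Carne} T.~K.~Carne. A transmutation formula for Markov chains. \emph{Bulletin des Sciences Math\'ematiques}, 109:399--405, 1985.

\bibitem{Del} T.~Delmotte. Parabolic Harnack inequality and estimates of Markov chains on graphs. \emph{Revista Matem\'atica Iberoamericana}, 15:181--232, 1999.

\bibitem{DJ} A.~Dembo and M.~Junge. Diffusion-limited aggregation: boundary, vacancies, and shape exclusion. arXiv:2610.37625, 2026.

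\bibitem{EE} V.~M.~Entov and P.~I.~Etingof. Bubble contraction in Hele-Shaw cells. \emph{Quarterly Journal of Mechanics and Applied Mathematics}, 44:507--535, 1991.

\bibitem{FGL} X.~Fan, I.~Grama, and Q.~Liu. Exponential inequalities for martingales with applications. \emph{Electronic Journal of Probability}, 20(1):1--22, 2015.

\bibitem{Gal} P.~Galashin. Existence of a persistent hub in the convex preferential attachment model. \emph{Probability and Mathematical Statistics}, 36:59--74, 2016.

\bibitem{GKP} R.~Goenka, P.~Keevash, and T.~Przyby\l owski. Source localisation in simple random walks. arXiv:2601.10624, 2026.

\bibitem{HSC} W.~Hebisch and L.~Saloff-Coste. Gaussian estimates for Markov chains and random walks on groups. \emph{Annals of Probability}, 21:673--709, 1993.

\bibitem{JLS} D.~Jerison, L.~Levine, and S.~Sheffield. Logarithmic fluctuations for internal DLA. \emph{Journal of the American Mathematical Society}, 25:271--301, 2012.

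\bibitem{JL} V.~Jog and P.-L.~Loh. Persistence of centrality in random growing trees. \emph{Random Structures \& Algorithms}, 52:136--157, 2018.

\bibitem{K87} H.~Kesten. How long are the arms in DLA? \emph{Journal of Physics A}, 20:L29--L33, 1987.

\bibitem{K90} H.~Kesten. Upper bounds for the growth rate of DLA. \emph{Physica A}, 168:529--535, 1990.

\bibitem{KL} J.~Khim and P.-L.~Loh. Confidence sets for the source of a diffusion in regular trees. \emph{IEEE Transactions on Network Science and Engineering}, 4:27--40, 2017.

\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{SZ} D.~Shah and T.~Zaman. Rumors in a network: Who's the culprit? \emph{IEEE Transactions on Information Theory}, 57:5163--5181, 2011.

\bibitem{Tro} V.~I.~Trofimov. Graphs with polynomial growth. \emph{Mathematics of the USSR-Sbornik}, 51:405--417, 1985.

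\bibitem{WS} T.~A.~Witten and L.~M.~Sander. Diffusion-limited aggregation, a kinetic critical phenomenon. \emph{Physical Review Letters}, 47:1400--1403, 1981.

\bibitem{Woess} W.~Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
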